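\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\begin{document}

\begin{center}
{\Large\bf Limits of the Hagedorn mechanism\\[4pt] for chronology protection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Costa, Herdeiro, Penedones and Sousa conjectured that winding strings condense near closed null curves and remove the non-causal region of spacetime. Their evidence was a linear instability of the O-plane orbifold. We go beyond linear order and beyond orbifolds, and find that the mechanism fails at weak coupling. Non-degenerate surfaces ruled by null orbits of a circle isometry come in two kinds. The first carries a Ka\l u\.{z}a-Klein flux that the winding condensate cannot absorb, at any order in $\alpha'$. The second is a chronology horizon, before which the tachyon is amplified only by a finite factor, independent of the coupling. The O-plane orbifold is of the first kind. If the null energy condition holds, each of its static planar end-points has closed null curves or a naked singularity, even when charged matter is allowed.
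\end{abstract}

\section{Introduction}

General relativity has solutions in which an observer can visit her own past, and it is widely expected that a quantum theory of gravity forbids them. Hawking proposed that they are destroyed by short distance fluctuations, whose energy grows without bound as the first closed null curve is approached \cite{Hawking}. String theory offers another possibility, because a string can wrap a curve that is about to become null and so become light \cite{Dyson,CHPS}.

Costa, Herdeiro, Penedones and Sousa turned this into a conjecture \cite{CHPS}. In the O-plane orbifold of \cite{CC} they found winding states that become tachyonic just outside the non-causal region, together with a Hagedorn divergence of the partition function. They proposed that these states condense, remove the non-causal region and leave a chronological geometry. They also proposed that the same happens before any closed null curve forms, if fermions are anti-periodic around it. Their analysis was linear and the end-point was left open.

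Related work makes the conjecture plausible. A winding condensate is argued to cut a thin tube and cap off its ends \cite{Adams}, and to replace the singularity of a slowly contracting Milne universe \cite{MS}. On the other hand, Horowitz noticed that the resulting bubble cannot carry momentum along the circle, and suggested that radiation carries it instead \cite{Horowitz}. That remark is the closest precedent for one half of our argument. Other results on chronology protection use energy conditions in three dimensions \cite{Raey} or holographic matter \cite{ET}. We know of no earlier determination of what the condensate of \cite{CHPS} can do.

In this paper we consider closed null curves that are orbits of a circle isometry, contractible or not. We assume that the norm of the Killing vector has a simple zero there, and that the side where the orbits are spacelike has a time function. Our main result is the following alternative: {\em either the closed null curves carry a conserved flux, and the winding condensate cannot remove the region behind them; or they form a chronology horizon, and at weak enough coupling the winding tachyon has no time to condense.} The first case includes the O-plane orbifold and the second includes Misner space. The conjectured mechanism therefore fails in the model that suggested it, and also in the simplest spacetime that develops closed null curves from regular data.

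The obstruction in the first case holds for any local effective action, with any number of fields and derivatives. It applies to condensates that respect the isometry, as all the tachyonic modes do. For the O-plane orbifold we also examine Horowitz's way out, and show that charged matter obeying the null energy condition gives no regular, chronological, static planar end-point.

In section two we review the orbifold and determine which states are unstable in its causal part. In section three we derive the Gauss law and the two kinds of closed null curves. Section four deals with the end-point of the condensation and includes an explicit nonlinear solution. In section five we bound the growth of the tachyon at a chronology horizon. Section six has concluding remarks. Appendix A extends the Gauss law to all orders in $\alpha'$, and appendix B contains two geometric computations.

\section{Review of O-plane orbifold}

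We set $\alpha'=1$ and treat the bosonic string and the type II string with anti-periodic fermions. As in \cite{CHPS}, the bulk tachyon of the bosonic string is discarded.

\subsection{Geometry and winding states}

The orbifold is flat, with metric
\begin{equation}
ds^2=-2dy^-dy^++2Ey\,(dy^-)^2+dy^2+d\vec z^{\,2}\ ,\qquad y^-\sim y^-+2\pi R\ ,
\end{equation}
where $E>0$. We put the $n=D-3$ spectator directions $\vec z$ on a torus of volume $V_\perp$, so large that strings wound on it are heavy.

Throughout, $\xi$ is the generator of the circle isometry, normalized to period $2\pi$. We write $f=\xi^2$, and $\rho=\sqrt f$ for the proper radius of the circle. Fields and surfaces preserved by $\xi$ are called invariant. Following \cite{CHPS}, $f>0$ is the good region and $f<0$ the bad region. In the orbifold $\xi=R\partial_-$ and $f=2ER^2y$.

The center of mass wave function of a string with winding $w$ and momentum $m$ on the circle obeys \cite{CHPS}
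\begin{equation}
\left(-2\partial_+\partial_--2Ey\,\partial_+^2+\partial_y^2+\partial_{\vec z}^{\,2}\right)\phi=\left(\lambda+w^2f\right)\phi\ .
\label{wave}
\end{equation}
Here $\lambda=2(N+\tilde N)$ and $N-\tilde N=mw$, where the levels include the normal ordering constants. A level has only one possible negative value, which is $-1$ for the bosonic string and $-1/2$ for the superstring. The winding tachyon therefore has $\lambda=-\rho_H^2$, with $\rho_H^2=4$ or $2$ respectively. For $w=1$ its mass squared changes sign at $y_c=\rho_H^2/(2ER^2)$.

\subsection{Unstable modes in the good region}

For $y<0$ the surfaces of constant $y^+$ are timelike, and even ordinary massive particles have growing modes there \cite{CHPS}. To isolate the instability that is due to winding, we restrict to $y>y_b\ge0$, with Dirichlet or Neumann conditions at $y_b$. Take
$$
\phi=h(y)\,e^{\,i\omega Ry^++imy^-/R+i\vec k\cdot\vec z}\ ,\qquad \int|h|^2dy=1\ .
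$$
Multiplying (\ref{wave}) by $\bar\phi$ and integrating gives
$$
r^2\omega^2+2m\,\omega=\int|h'|^2dy+k^2+\lambda+w^2r^2\ ,\qquad r^2\equiv\int f\,|h|^2dy>0\ .
$$
This quadratic has a non-real root only if
$$
\lambda+\frac{m^2}{r^2}+w^2r^2=4N+\Big(\frac mr-wr\Big)^2=4\tilde N+\Big(\frac mr+wr\Big)^2
$$
is negative. Both levels are then negative, hence equal, so $mw=0$. Thus {\em every unstable winding mode in the good region has $m=0$.}

These modes can be found exactly. For $k=0$ and a Dirichlet condition at $y=0$, the function $h$ is an Airy function and
$$
\omega^2=w^2-\frac{1}{2ER^2}\left(\frac{\rho_H^2}{|a_j|}\right)^{3/2} ,
$$
where the $a_j$ are the zeros of Ai. With this boundary condition there is an instability precisely when $2ER^2<(\rho_H^2/|a_1|)^{3/2}$. In particular the instability of \cite{CHPS} is present for $ER^2\ll1$, when the radius varies slowly near $y_c$.

The classical equations commute with the isometry, so invariant data stay invariant. Whatever other fields these tachyons excite, the condensate they produce is invariant. We call such configurations neutral.

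\section{Closed null curves and Ka\l u\.{z}a-Klein flux}

We now leave the orbifold and allow any spacetime with a circle isometry.

\subsection{Gauss law}

With two derivatives, the metric, the dilaton and a set of invariant scalars $\chi^I$ are described by
\begin{equation}
S=\int d^Dx\sqrt{-g}\,e^{-2\Phi}\left[{\cal R}+4(\nabla\Phi)^2-G_{IJ}\nabla\chi^I\!\cdot\!\nabla\chi^J-V\right] .
\label{action}
\end{equation}
The positive matrix $G_{IJ}$ and the potential $V$ are arbitrary smooth functions of $f$ and $\chi$. A single real tachyon with $G=1$ and $V=(f-\rho_H^2)\chi^2$ reproduces (\ref{wave}), and gives the action of Horowitz and Polchinski \cite{HP} in $D$-dimensional form. Since $f$ depends on the metric, the field equations give
\begin{equation}
{\cal R}_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi=G_{IJ}\,\partial_\mu\chi^I\partial_\nu\chi^J-\Upsilon\,\xi_\mu\xi_\nu\ ,
\label{einstein}
\end{equation}
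where $\Upsilon$ is the $f$-derivative of $G_{IJ}\nabla\chi^I\!\cdot\!\nabla\chi^J+V$.

Contract with $\xi^\nu$ and use $\nabla_\nu\nabla_\mu\xi^\nu={\cal R}_{\mu\nu}\xi^\nu$ and $\xi\cdot\partial\Phi=\xi\cdot\partial\chi^I=0$. The result is
\begin{equation}
\nabla_\nu\left(e^{-2\Phi}\nabla^\mu\xi^\nu\right)=-e^{-2\Phi}\,\Upsilon f\,\xi^\mu\ .
\label{gauss}
\end{equation}
The source points along $\xi$, so it has no flux through an invariant hypersurface. For a closed invariant surface $\Gamma$ of codimension two, define the Komar integral $Q(\Gamma)=\int_\Gamma e^{-2\Phi}*d\xi$. If $\Gamma$ is given by $t=t_0$ and $s=s_0$, this is
\begin{equation}
Q(\Gamma)=2\int d^Dx\sqrt{-g}\,e^{-2\Phi}\,\delta(t-t_0)\,\delta(s-s_0)\,\nabla^\mu\xi^\nu\,\partial_\mu t\,\partial_\nu s\ .
\label{Q}
\end{equation}
After reduction on the circle, $Q$ is the electric flux of the Ka\l u\.{z}a-Klein gauge field. By (\ref{gauss}) and Stokes' theorem, {\em the total flux through the boundary of a compact invariant hypersurface is zero.} In particular $Q$ does not change when $\Gamma$ is moved, in space or in time.

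This law does not depend on the form of (\ref{action}). In appendix A we prove it for any local covariant Lagrangian, with $Q$ replaced by the corresponding Noether charge. We also show that the corrections to (\ref{Q}) vanish wherever the background is a flat orbifold.

\subsection{Two kinds of closed null curves}

Let ${\cal V}$ be a connected component of the surface $f=0$, on which $df\neq0$. Then $\xi$ is null and non-zero on ${\cal V}$, so ${\cal V}$ is ruled by closed null curves. We assume that the good side has a time function up to its boundary. More precisely, near ${\cal V}$ there is a smooth invariant function $t$ such that
\begin{itemize}
\item $\nabla t$ is timelike where $f>0$ and is non-zero on ${\cal V}$;
\item the level sets of $t$ on ${\cal V}$ are compact.
\end{itemize}
For the orbifold one takes $t=y^+$.

On ${\cal V}$ the vector $\nabla t$ is causal by continuity, and it is orthogonal to the null vector $\xi$. Hence
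$$
\nabla t=-c\,\xi\ ,
$$
where the function $c$ never vanishes and so has a fixed sign. The vector $\nabla f$ is also orthogonal to $\xi$, so it is either spacelike or parallel to $\xi$. It is parallel to $\xi$ exactly at the critical points of the restriction of $t$ to ${\cal V}$. There are now two cases.

Suppose first that $t$ is not constant on ${\cal V}$. By Sard's theorem, almost every value $t_0$ in its range is regular. Then $\Gamma_0={\cal V}\cap\{t=t_0\}$ is a closed invariant surface on which $\nabla f$ is spacelike. Killing's equation gives $2\,\xi^\mu\nabla_\mu\xi_\nu=-\partial_\nu f$, and therefore
$$
2\,\nabla^\mu\xi^\nu\,\partial_\mu t\,\partial_\nu f=c\,(\nabla f)^2
$$
on ${\cal V}$. Inserting this in (\ref{Q}),
\begin{equation}
Q(\Gamma_0)=\int d^Dx\sqrt{-g}\,e^{-2\Phi}\,\delta(t-t_0)\,\delta(f)\;c\,(\nabla f)^2\ \neq\ 0\ .
\label{identity}
\end{equation}
The integrand has one sign, so no cancellation is possible. We say that such a ${\cal V}$ is charged. Examples are the O-plane orbifold, Grant space \cite{Grant} and the spinning cosmic string. For the O-plane orbifold $c=1/R$ and
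\begin{equation}
Q=\frac{4\pi ER^2\,V_\perp}{g_s^2}\ .
\label{Qorb}
\end{equation}

Suppose instead that $t$ is constant on ${\cal V}$. Then ${\cal V}$ is a compact null hypersurface, and on it
\begin{equation}
\nabla f=-2\nu\,\xi\ ,\qquad \xi^\mu\nabla_\mu\xi^\nu=\nu\,\xi^\nu\ ,\qquad \nu\neq0\ .
\label{nu}
\end{equation}
Its closed null curves are geodesics. We call ${\cal V}$ a chronology horizon and take the good region to be in its past. Examples are Misner space and Taub-NUT.

We conclude that {\em ${\cal V}$ is either charged or a chronology horizon.} The next two sections treat these cases in turn.

\section{End-point of the condensation}

Consider a background of the metric and dilaton in which ${\cal V}$ is charged. Move $\Gamma_0$ into the good region, to a surface $\Gamma$ outside the layer where the winding strings are light. By (\ref{identity}) and the Gauss law, $Q(\Gamma)\neq0$. For a curved background this is a statement at leading order in $\alpha'$, and for a flat orbifold it is exact. The flux keeps its value as the condensate grows.

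\subsection{The bad region cannot be excised}

A winding condensate is thought to end space in one of two ways \cite{Adams,MS,Horowitz}.

The circle may close off smoothly, as at the tip of a cigar. Then $\Gamma$ is the whole boundary of a compact invariant hypersurface, so $Q(\Gamma)=0$.

Alternatively, the condensate may form a wall behind which the worldsheet theory is gapped and all local observables die off, the flux among them. Then $\Gamma$ can be moved to surfaces whose flux is arbitrarily small, and again $Q(\Gamma)=0$. If the flux did not die off, it would be a gauge invariant observable present at every depth, and the region would not have been removed.

Both possibilities contradict (\ref{identity}). Therefore, {\em a neutral condensate cannot remove the region behind a charged surface of closed null curves. In the O-plane orbifold this holds to all orders in $\alpha'$, for every $E$ and $R$.} No assumption was made about the tachyon potential, the size of the condensate, or its dependence on time and on the other directions. By subsection 2.2, the winding instability of the good region produces exactly such a condensate.

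The geometry could still become chronological in some other way. The flux might run into a second asymptotic region, fall through a horizon, or end on charged matter. In the rest of this section we examine these options for the O-plane orbifold, at the two-derivative level.

\subsection{Time dependent end-points}

Take a smooth neutral solution of (\ref{action}) that is close to the orbifold, with its first derivatives, near the surface $\Gamma$ given by $y=y_1>0$ and $y^+=0$. Suppose that it is globally hyperbolic, with an invariant spacelike Cauchy surface that $\Gamma$ divides in two. By the Gauss law the inner side is not compact.

The area of $\Gamma$ in the orbifold is proportional to $\sqrt{y_1}$. The inward future null normals $k$ therefore have negative expansion in the Einstein frame. They are orthogonal to $\xi$ on $\Gamma$, and they remain so along their geodesics. The last term in (\ref{einstein}) then drops out, and the Einstein frame Ricci tensor obeys
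$$
{\cal R}^E_{\mu\nu}k^\mu k^\nu=G_{IJ}\,(k\cdot\partial\chi^I)(k\cdot\partial\chi^J)+\frac{4}{D-2}\,(k\cdot\partial\Phi)^2\ \ge\ 0\ .
$$

We now use the one-sided form of Penrose's theorem \cite{Penrose}. It concerns a closed surface that divides a Cauchy surface, with one side non-compact. If the future null normals toward that side have negative expansion, and ${\cal R}_{\mu\nu}k^\mu k^\nu\ge0$ along their geodesics, then one of these geodesics is incomplete. Hence {\em no such solution is null geodesically complete in the Einstein frame}, whatever the potential $V$.

\subsection{Static end-points}

For static end-points we can allow charged matter and also exclude horizons. Let the metric and dilaton be stationary, invariant under $\xi$, and homogeneous and isotropic in $\vec z$. We call such solutions static and planar. In the string frame
\begin{equation}
ds^2=dx^2-e^{2a}dt^2+e^{2\varphi}(d\theta+A\,dt)^2+e^{2b}d\vec z^{\,2}\ ,
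\label{ansatz}
\end{equation}
where $\xi=\partial_\theta$ and the functions depend on $x$, which increases inward. Reducing on the circle and rescaling by $e^{2\sigma}$, with $e^{n\sigma}\propto e^{\varphi-2\Phi}$, gives the Einstein metric
$$
ds_E^2=dr^2+e^{2\beta}\left(-e^{2Z}dt^2+d\vec z^{\,2}\right) ,\qquad dr=e^\sigma dx\ ,\quad \beta=b+\sigma\ ,\quad Z=a-b\ .
$$

Our only assumption on the matter is that this metric obeys the null energy condition. That is true of the gauge field, the radius, the dilaton and the scalars of (\ref{action}) for any $V$. It remains true if one adds ordinary matter carrying Ka\l u\.{z}a-Klein charge, such as radiation. With primes denoting $d/dr$, the condition for null vectors along $\vec z$ and along $r$ reads
\begin{equation}
\left(e^{Z+(n+1)\beta}Z'\right)'\ge0\ ,\qquad\left(e^{-Z}\beta'\right)'\le0\ .
\label{nec}
\end{equation}

Put $r=0$ at $y=y_1$, and normalize $Z=\beta=\sigma=0$ there. Define $U=-(n+1)\beta$, and let $c_0$ be the smaller of $Z'(0)$ and $U'(0)$. In the orbifold $e^{2Z}=y_1/y$ and $e^{2n\beta}=y/y_1$, so $c_0=1/(2y_1)$. We only need $c_0>0$, which holds for any solution close to the orbifold near $y_1$. Integrating (\ref{nec}) once,
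\begin{equation}
\left(e^Z\right)'\ge c_0\,e^U\ ,\qquad U'\ge c_0\,e^Z\ .
\label{coop}
\end{equation}
The right-hand sides are increasing in the unknowns. The functions are therefore bounded below by the solution of the corresponding equalities,
$$
e^Z\ge\tan\Big(\frac\pi4+\frac{c_0r}2\Big)\ ,\qquad e^U\ge\frac1{1-\sin c_0r}\ .
$$
Hence the static region with $f>0$ must end at a finite depth
\begin{equation}
r_*\le\frac{\pi}{2c_0}\simeq\pi y_1\ .
\label{depth}
\end{equation}

The end is not hidden behind a horizon. The first inequality in (\ref{coop}) gives $\int_0^{r_*}e^{U-(n+1)Z}dr\le1/(nc_0)$. By H\"older's inequality, the time that light takes to come out from the end is
$$
\int_0^{r_*}e^{-Z-\beta}\,dr\ \le\ r_*^{\,n/(n+1)}\,(nc_0)^{-1/(n+1)}\ <\ \infty\ .
$$

It remains to see whether the end can be regular in $D$ dimensions. If it lies at infinite $x$, then $e^\sigma$ is not bounded away from zero and the coupling of the reduced theory is unbounded. We count this as singular. If it lies at finite $x$ and the fields extend smoothly, we show in appendix B.1 that $\xi$ is null and non-zero there.

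Thus {\em a static planar solution that matches the O-plane orbifold outside, and obeys the null energy condition, ends within the depth (\ref{depth}) on closed null curves or on a naked singularity.}

\subsection{A winding wall}

It is instructive to see what a condensate does instead. We construct one to leading order for $y_c\gg1$. Take $b=0$ in (\ref{ansatz}) and $V=(f-\rho_H^2)\chi^2$, with $f=e^{2\varphi}$. Let $W\propto e^{a+\varphi-2\Phi}$, and let primes now denote $d/dx$. The Gauss law says that $q=We^{2\varphi-2a}A'$ is constant. With $F=q^2e^{2a-2\varphi}/(2W)$, the remaining equations are
\begin{equation}
\begin{array}{ll}
(W\chi')'=W(f-\rho_H^2)\chi\ ,\qquad & (W\varphi')'=Wf\chi^2-F\ ,\\[4pt]
W''=-W(f-\rho_H^2)\chi^2\ , & (Wa')'=F\ .
\end{array}
\label{ode}
\end{equation}
There is also a constraint, which these equations preserve. The orbifold is the solution with $x=y_c-y$, $W=1$, $a'=-\varphi'=1/(2y)$ and $F=1/(2y^2)$.

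Near $x=0$ we look for a wall of width $\ell$ and set
$$
f-\rho_H^2=\ell^{-2}\left(\hat\varphi(x/\ell)-1\right) ,\qquad\chi=\frac{\hat\chi(x/\ell)}{\sqrt2\,\rho_H^2\,\ell^2}\ .
$$
To leading order the first line of (\ref{ode}) becomes $\hat\chi''=(\hat\varphi-1)\hat\chi$ and $\hat\varphi''=\hat\chi^2$. These are the one-dimensional Schr\"odinger-Newton equations. They have a unique even solution with $\hat\varphi(0)=0$ and with $\hat\chi$ positive and decaying \cite{CS}. Matching its slope to the orbifold fixes $\ell^3=\hat\varphi'(\infty)\,y_c/\rho_H^2$.

Thus $\ell\sim y_c^{1/3}$ and $\chi\sim y_c^{-2/3}$. The flux term, the jump in $W'$, quartic couplings and higher derivatives all give relative corrections of order $y_c^{-2/3}$. Because $\hat\varphi$ is even, the wall reverses $\varphi'$, while $a'$ is unchanged.

Behind the wall $\chi$ is exponentially small, and we solve (\ref{ode}) with $\chi=0$ and $a'(0)=\varphi'(0)=1/(2y_c)$. With $X=x/y_c$ and a suitable choice of $t$ and $\theta$, the result is $e^{2\Phi}=g_s^2e^X$ and
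$$
ds^2=dx^2+e^X\left[\cos X\left(\rho_H^2d\theta^2-dt^2\right)+2\rho_H\sin X\,d\theta\,dt\right]+d\vec z^{\,2}\ .
$$
The condensate does stop the circle from shrinking, and the radius starts to grow again. However, the flux passes through the wall and pulls the radius back down. Closed null curves reappear, in a smooth region, at $x=\pi y_c/2$ rather than at $x=y_c$. This solution is an illustration, and we do not claim that it is stable.

\section{Chronology horizons}

At a chronology horizon there is no flux to stop the condensate. The difficulty now is that the tachyon is present only for a finite time.

\subsection{Bound on the growth}

We assume that the circle acts freely near ${\cal V}$ and work on the space of orbits, with metric $\hat g$. Since $\sqrt{-g}=\rho\sqrt{-\hat g}$, the linear equation that follows from (\ref{action}) is
\begin{equation}
\hat\Box\chi+\frac1\rho\,\hat\nabla\rho\cdot\hat\nabla\chi-2\,\hat\nabla\Phi\cdot\hat\nabla\chi=\left(\rho^2-\rho_H^2\right)\chi\ .
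\label{red}
\end{equation}
This is the winding equation at leading order in $\alpha'$ and in the rate of change of $\rho$.

In appendix B.2 we show that $\hat g$ is smooth and Lorentzian up to $\rho=0$ when $\rho$ is used as a coordinate, and that $(\hat\nabla\rho)^2=-\nu^2$ there. So $\rho$ is a time function near ${\cal V}$. We suppose that it remains one up to $\rho=\rho_H$, as it does for any background large enough in string units. Let $v>0$ be the minimum of the contraction speed $|\hat\nabla\rho|$ over this range.

We use an energy estimate, a standard tool near compact Cauchy horizons \cite{Rendall,Petersen}, and keep track of the mass. Let $u$ be the future unit normal to the level sets of $\rho$, and let $D$ be the gradient along them. Define
$$
{\cal E}(\rho)=\frac12\int\left[(u\cdot\partial\chi)^2+|D\chi|^2+\rho_H^2\chi^2\right] ,
$$
where the integral is over a level set, with the measure induced by $\hat g$. This is the energy of a field of positive mass squared $\rho_H^2$. Apply the divergence theorem to its energy current and use (\ref{red}). This gives
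$$
-\frac{d{\cal E}}{d\rho}\le\int\left[\frac{(u\cdot\partial\chi)^2}{\rho}+\frac{2\rho_H^2-\rho^2}{|\hat\nabla\rho|}\,\chi\;u\cdot\partial\chi\right]+C\,{\cal E}\ .
$$
The last term bounds the contributions of $\hat\nabla u$ and $\hat\nabla\Phi$. These are smooth up to $\rho=0$, so the constant $C$ depends only on the geometry.

Since $\int(u\cdot\partial\chi)^2\le2{\cal E}$ and $\rho_H\int|\chi\,u\cdot\partial\chi|\le{\cal E}$, we obtain
$$
-\frac{d{\cal E}}{d\rho}\le\left(\frac2\rho+\frac{2\rho_H^2-\rho^2}{v\rho_H}+C\right){\cal E}\ .
$$
Integrating from the Hagedorn radius,
\begin{equation}
\rho^2{\cal E}(\rho)\le{\cal A}\,\rho_H^2\,{\cal E}(\rho_H)\ ,\qquad{\cal A}=\exp\left(\frac{5\rho_H^2}{3v}+C\rho_H\right) .
\label{bound}
\end{equation}
In particular the $L^2$ norm of $u\cdot\partial\chi$ grows at most as $1/\rho$. One more integration along $u$ gives
\begin{equation}
\|\chi\|_{L^2}\le C'\sqrt{{\cal A}\,{\cal E}(\rho_H)}\,\Big(1+\log\frac{\rho_H}{\rho}\Big)\ ,
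\label{log}
\end{equation}
where $C'$ depends only on the geometry. A bound of the same form holds pointwise for smooth data, as explained in appendix B.2. For winding $w$ the tachyonic phase starts at $\rho_H/|w|$, and the same proof gives (\ref{bound}) with the exponent divided by $|w|$.

The powers of $\rho$ and the logarithm come from the shrinking volume, and occur for a stable field too. Thus {\em the tachyonic mass amplifies the winding field by at most a finite factor, which does not depend on the string coupling.}

In the normalization of (\ref{action}), nonlinear effects are measured by $\chi$, and a long wavelength quantum fluctuation has amplitude of order $g_s$. By (\ref{log}), the field at any fixed radius $\rho>0$, however small, tends to zero with $g_s$. Condensation at a radius of order $\rho_H$ requires $g_s^2{\cal A}\gtrsim1$, or
\begin{equation}
v\ \lesssim\ \frac{1}{\log(1/g_s)}\ .
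\label{slow}
\end{equation}
McGreevy and Silverstein assumed slow contraction of this kind as a sufficient condition for condensation in the Milne universe \cite{MS}. The estimate shows that it is necessary, at every chronology horizon of the type considered here.

\subsection{Misner space}

We can check the bound on the metric $ds^2=-dt^2+\nu^2t^2d\theta^2+d\vec z^{\,2}$, with $t<0$ and $\nu$ small and positive. Here $v=\nu$ and $C=0$. Equation (\ref{red}) is then the known winding equation \cite{BPR}, solved by the confluent hypergeometric function
$$
\chi=e^{-i\nu t^2/2}\,U\!\left(\tfrac12+i\delta,\,1,\,i\nu t^2\right)e^{i\vec k\cdot\vec z}\ ,\qquad\delta=\frac{k^2-\rho_H^2}{4\nu}\ .
$$
At early times $|\chi|^2\simeq e^{\pi\delta}/(\nu t^2)$, while near the horizon $|\chi|^2\simeq\pi^{-1}\cosh(\pi\delta)\log^2t^2$. Relative to a very massive field with the same early amplitude, the intensity is multiplied by
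$$
1+e^{-2\pi\delta}\ \le\ 1+\exp\left(\frac{\pi\rho_H^2}{2\nu}\right) .
$$
The exact coefficient is $\pi/2$, against $5/3$ in the general bound (\ref{bound}). The bound is therefore nearly sharp.

Misner space with anti-periodic fermions meets all the conditions of the general scenario in \cite{CHPS}. It starts from regular data, its circle shrinks through the Hagedorn radius, and it develops closed null curves. Yet for fixed $\nu$ and $g_s\ll\exp(-\pi\rho_H^2/4\nu)$ there is no Hagedorn transition. The blueshifted energy density, of order $g_s^2/\rho^2$, reaches the string scale while $\chi$ is still small.

\section{Concluding remarks}

We have found two different obstacles to the conjecture of \cite{CHPS}. At a charged surface the tachyon may have unlimited time to grow, but its condensate cannot absorb the flux. At a chronology horizon there is no flux, but the growth is finite. Among the backgrounds we studied, the mechanism survives only at horizons that contract as slowly as (\ref{slow}). Any fixed background violates that condition at weak enough coupling.

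Some cases are not covered. We have not treated closed null curves that are not orbits of an isometry, degenerate zeros of $f$, or the heterotic string, whose tachyon carries momentum. The all-orders statement assumes a local effective action, and subsections 4.2 and 4.3 work with two derivatives. A process that breaks the isometry and discharges the flux is excluded only if it is to end in a regular static planar state obeying the null energy condition. Such a process would need charged states, which are stable in the good region, so it would be a new mechanism.

Nothing here shows that time machines can be built. At a chronology horizon our estimate leaves the problem to the ultraviolet effects considered by Hawking. For the O-plane orbifold, it appears that ending space on a static wall requires an object that carries the flux (\ref{Qorb}) and violates the null energy condition. In the supersymmetric case, the dual orientifold plane of \cite{CC} is an object of this kind.

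\section*{A\ \ \ Gauss law to all orders}

Let $\psi$ stand for all the fields, including the metric, the dilaton, form potentials, and any number of massive and winding fields. We take them to be globally defined tensors. Let ${\cal L}(\psi,\xi)$ be a covariant scalar density built from $\psi$, $\xi$ and finitely many derivatives. The dependence on $\xi$ allows for couplings such as the winding mass. The argument is that of Iyer and Wald \cite{IW}, adapted to a fixed vector field.

A general variation is
$$
\delta{\cal L}={\cal D}\cdot\delta\psi+K_\nu\,\delta\xi^\nu+\partial_\mu\Theta^\mu(\delta\psi,\delta\xi)\ .
$$
Consider an invariant configuration that is stationary under invariant variations of $\psi$. Then ${\cal D}$ is invariant, and averaging an arbitrary $\delta\psi$ over the circle shows that ${\cal D}=0$. We do not impose $K_\nu=0$.

Now take $\delta$ to be the Lie derivative along an arbitrary vector $\eta$. Then $\delta{\cal L}=\partial_\mu(\eta^\mu{\cal L})$ and $\delta\xi^\nu=\eta^\mu\partial_\mu\xi^\nu-\xi^\mu\partial_\mu\eta^\nu$, so that
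$$
\partial_\mu J^\mu[\eta]=-\eta^\nu\left[K_\mu\partial_\nu\xi^\mu+\partial_\mu(\xi^\mu K_\nu)\right] ,\qquad J^\mu[\eta]\equiv\Theta^\mu-\eta^\mu{\cal L}-\xi^\mu K_\nu\eta^\nu\ .
$$
Integrating with $\eta$ of compact support shows that the bracket vanishes. Thus $J^\mu[\eta]$ is conserved for every $\eta$.

A current that is local and linear in an arbitrary field, and is conserved for all values of that field, is the divergence of a locally constructed antisymmetric density \cite{Wald}. Hence $J^\mu[\eta]=\partial_\nu q^{\mu\nu}[\eta]$. For $\eta=\xi$ all the Lie derivatives vanish, so $\Theta^\mu=0$ and
$$
\partial_\nu q^{\mu\nu}[\xi]=-\xi^\mu\left({\cal L}+K_\nu\xi^\nu\right) .
$$
As in (\ref{gauss}), the source points along $\xi$. The flux of $q^{\mu\nu}[\xi]$ through the boundary of a compact invariant hypersurface is therefore zero, whether or not $\xi$ has zeros on it. For the action (\ref{action}) this flux is (\ref{Q}), up to orientation. The extra terms have the form $\xi^{[\mu}X^{\nu]}$ and do not contribute on invariant surfaces.

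Finally, consider a region where the metric is flat, the dilaton is constant and all other fields vanish. Every correction to $\sqrt{-g}\,e^{-2\Phi}{\cal R}$ in the tree level action can be taken to be at least quadratic in the curvature, the dilaton gradient and the other fields. Its contribution to $q^{\mu\nu}$ is then at least linear in them, and vanishes in this region. Hence (\ref{Qorb}) is exact.

\section*{B\ \ \ Geometry near a zero of the radius}

\subsection*{B.1\ \ \ Regular ends of static solutions}

Suppose that the chart (\ref{ansatz}) is maximal and ends at a finite $x_*$. Suppose also that the geodesic along $x$ has an endpoint $p$, at which the metric, the dilaton and the Killing vectors extend smoothly. In string frame variables, the first inequality in (\ref{coop}) is
\begin{equation}
e^{a+\varphi+nb-2\Phi}\;\frac{d(a-b)}{dx}\ \ge\ {\rm const}>0\ .
\label{mono}
\end{equation}

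The plane spanned by two spectator directions is an eigenplane of the curvature operator, with eigenvalue $-(db/dx)^2$. Hence $db/dx$ and $b$ are bounded near $p$. By (\ref{mono}), $a$ is then bounded below. We also have
$$
e^{2a}=-g_{tt}+\frac{g_{t\theta}^2}{f}\ ,
$$
where $g_{tt}$, $g_{t\theta}$ and $f$ are smooth at $p$. If $f(p)>0$, then $a$ is smooth and the chart continues past $p$, contrary to assumption. So $f(p)=0$.

Suppose that $\xi(p)=0$. A compact group of isometries acts on the tangent space at a fixed point by rotations, so the image of $\nabla\xi$ at $p$ is spacelike. Along the geodesic, $\xi$ is a Jacobi field that is not identically zero. Therefore $\xi=(x_*-x)\,Y$, with $Y$ smooth and $Y(p)$ spacelike and non-zero. It follows that $g_{t\theta}^2/f$ is smooth in $x$, and so is $a$. But $e^\varphi\to0$, so the left side of (\ref{mono}) tends to zero, which is impossible.

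Hence $\xi$ is null and non-zero at $p$, and its orbit is a closed null curve.

\subsection*{B.2\ \ \ The quotient metric at a chronology horizon}

Since $df\neq0$, we may use coordinates $(f,\theta,x^i)$ near ${\cal V}$, with $\xi=\partial_\theta$ and $g_{\theta\theta}=f$. By (\ref{nu}), on ${\cal V}$ we have $g_{\theta f}=-1/(2\nu)$ and $g_{\theta i}=0$. The matrix $g_{ij}$ is positive definite there. Taking cofactors,
$$
g^{ff}=-4\nu^2f+O(f^2)\ ,\qquad g^{fi}=O(f)\ ,\qquad g^{ij}=(g_{ij})^{-1}+O(f)\ .
$$
The inverse of $\hat g$ is the restriction of the inverse of $g$ to invariant functions. Changing coordinate to $\rho=\sqrt f$ gives
$$
\hat g^{\rho\rho}=-\nu^2+O(\rho^2)\ ,\qquad\hat g^{\rho i}=O(\rho)\ ,\qquad\hat g^{ij}=(g_{ij})^{-1}+O(\rho^2)\ ,
$$
and all components are smooth in $\rho$. Thus $\hat g$ is a smooth Lorentzian metric up to $\rho=0$, and the level sets of $\rho$ are compact and spacelike.

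Moreover, $\hat g^{\rho i}/\rho$ is smooth. After dividing (\ref{red}) by $\hat g^{\rho\rho}$, the only singular term is $\rho^{-1}\partial_\rho\chi$, whose coefficient does not depend on $x^i$. Derivatives of $\chi$ along the level sets therefore obey the same equation, up to regular sources controlled by the energies of the same or lower order. The estimate of section five applies to the sum of these energies, with larger constants. The Sobolev inequality then turns (\ref{log}) into a pointwise bound.

\begin{thebibliography}{99}

\bibitem{Hawking} S.~W.~Hawking, ``Chronology protection conjecture,'' Phys.\ Rev.\ D {\bf 46} (1992) 603.

\bibitem{Dyson} L.~Dyson, ``Chronology protection in string theory,'' hep-th/0302052.

\bibitem{CHPS} M.~S.~Costa, C.~A.~R.~Herdeiro, J.~Penedones and N.~Sousa, ``Hagedorn transition and chronology protection in string theory,'' hep-th/0504102.

\bibitem{CC} L.~Cornalba and M.~S.~Costa, ``Time-dependent orbifolds and string cosmology,'' hep-th/0310099.

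\bibitem{Adams} A.~Adams, X.~Liu, J.~McGreevy, A.~Saltman and E.~Silverstein, ``Things fall apart: topology change from winding tachyons,'' hep-th/0502021.

\bibitem{MS} J.~McGreevy and E.~Silverstein, ``The tachyon at the end of the universe,'' hep-th/0506130.

\bibitem{Horowitz} G.~T.~Horowitz, ``Tachyon condensation and black strings,'' hep-th/0506166, section 5.

\bibitem{Raey} J.~Raeymaekers, ``Chronology protection in stationary three-dimensional spacetimes,'' arXiv:1106.5098.

\bibitem{ET} R.~Emparan and M.~Toma\v{s}evi\'c, ``Holography of time machines,'' arXiv:2107.14200.

\bibitem{HP} G.~T.~Horowitz and J.~Polchinski, ``Self gravitating fundamental strings,'' hep-th/9707170.

\bibitem{Grant} J.~D.~E.~Grant, ``Cosmic strings and chronology protection,'' hep-th/9209102.

\bibitem{Penrose} R.~Penrose, Phys.\ Rev.\ Lett.\ {\bf 14} (1965) 57; D.~Gannon, ``Singularities in nonsimply connected space-times,'' J.\ Math.\ Phys.\ {\bf 16} (1975) 2364.

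\bibitem{CS} Ph.~Choquard and J.~Stubbe, ``The one-dimensional Schr\"odinger-Newton equations,'' arXiv:0707.0346; Ph.~Choquard, J.~Stubbe and M.~Vuffray, ``Stationary solutions of the Schr\"odinger-Newton model -- an ODE approach,'' arXiv:0712.3103.

\bibitem{Rendall} A.~D.~Rendall, ``Blow-up of test fields near Cauchy horizons,'' gr-qc/9306027.

\bibitem{Petersen} O.~Lindblad Petersen, ``Wave equations with initial data on compact Cauchy horizons,'' arXiv:1802.10057.

\bibitem{BPR} M.~Berkooz, B.~Pioline and M.~Rozali, ``Closed strings in Misner space: cosmological production of winding strings,'' hep-th/0405126.

\bibitem{IW} V.~Iyer and R.~M.~Wald, ``Some properties of Noether charge and a proposal for dynamical black hole entropy,'' gr-qc/9403028.

\bibitem{Wald} R.~M.~Wald, ``On identically closed forms locally constructed from a field,'' J.\ Math.\ Phys.\ {\bf 31} (1990) 2378.

\end{thebibliography}

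\end{document}
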